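\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[font=small]{caption}
\usepackage[a4paper,textwidth=17cm,textheight=23.25cm,centering]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Hypersurfaces of bounded curvature enclosing less volume than the unit ball: construction and a counterexample in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple closed plane curve of curvature at most one encloses at least the area of the unit disc. The corresponding volume inequality for surfaces in $\R^3$, which Burago and Petrunin asked about for spheres, is known to be false. We decide the next dimension for closed connected hypersurfaces. We construct smooth embedded connected hypersurfaces in $\R^4$, with all principal curvatures in $[-1,1]$, which enclose less than $4.15$, whereas the unit ball has volume $\pi^2/2\approx4.93$. The bodies consist of thin walls of the kind introduced by Lagunov. In the limit of zero thickness their whole volume lies in a single junction of three walls, which is placed very close to its axis of rotation. In $\R^3$ the construction gives surfaces of genus two enclosing less than $1.45$, which is below half of the smallest value we know from the literature. We also prove that the position of the junction is optimal in its class, and that no junction of this class gives a counterexample in dimension five or higher. The hypersurfaces obtained are not spheres.
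\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

This article shows that a two-sided bound on the principal curvatures does not force a closed connected hypersurface of $\R^4$ to enclose as much volume as the round sphere with the same bound. The counterexamples are explicit up to a final smoothing, and their limiting volume is computed in closed form.

By a \emph{body} we mean a compact $n$-dimensional submanifold $\Omega\subset\R^n$ with boundary of class $C^{1,1}$. Its volume is $|\Omega|$. The principal curvatures $\kappa_1,\dots,\kappa_{n-1}$ of $\partial\Omega$ are defined almost everywhere. We call a body \emph{admissible} if
\begin{equation}\label{admissible}
\partial\Omega\ \text{is connected and of class } C^\infty,\qquad \max_i|\kappa_i|\le1\quad\text{on }\partial\Omega .
\end{equation}
The unit ball is admissible, and we write $\omega_n$ for its volume. The question is whether
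\begin{equation}\label{question}
|\Omega|\ge\omega_n\qquad\text{for every admissible body }\Omega\subset\R^n .
\end{equation}
The connectedness in \eqref{admissible} cannot be dropped, since the region between two concentric spheres of radii $1$ and $1+\eps$ has arbitrarily small volume.

For $n=2$, inequality \eqref{question} follows from the theorem of Pestov and Ionin \cite{PI}, by which an admissible plane body contains a unit disc; see also \cite{HT,Pankrashkin}. Lagunov \cite{Lagunov} found that this stronger statement fails in space. An admissible body in $\R^3$ always contains a ball of radius $2/\sqrt3-1$, and his ``fishbowl'' shows that this radius cannot be increased. The influence of the topology was studied by Lagunov and Fet \cite{LF}. Accounts of these results are given in \cite[Section 30]{BZ} and \cite{PZ}. If only the mean curvature is bounded from above, there is no positive lower bound for the volume at all, as shown by Ferone, Nitsch and Trombetti \cite{FNT}.

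Burago and Petrunin asked whether \eqref{question} holds in $\R^3$ when $\partial\Omega$ is a sphere. The question is discussed by Qiu \cite{Qiu1}, who also records an admissible body of positive genus with volume about $3.3<\omega_3$. Bolan \cite{Bolan} answered it in the negative with spheres enclosing about $3.70$; see also \cite{Qiu2}. We are not aware of an earlier counterexample to \eqref{question} in any dimension $n\ge4$.

The obstacle in higher dimensions is quantitative. In a fishbowl almost all of the volume lies along the junctions where three thin walls meet. The cross-section of a junction is the gap between three mutually tangent unit discs, which has area $\sqrt3-\pi/2$. If it is rotated at distance $r$ from an axis, the resulting volume grows like $r^{n-2}$. For $n=3$ a single junction has less volume than the unit ball up to $r\approx4.13$, but for $n=4$ only up to $r\approx1.55$. On the other hand, a wall which leaves a junction too near the axis is forced by \eqref{admissible} to run into the axis, and it can then no longer be joined to the other walls.

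We use a single junction $T$, centred at distance $2-1/\sqrt3\approx1.42$ from the axis and oriented so that two of its three walls start towards the axis; see Figure \ref{fig}. These two walls turn back at distance exactly one from the axis. The resulting admissible bodies have volumes arbitrarily close to
\begin{equation}\label{vn}
v_n:=|S^{n-2}|\int_T r^{n-2}\,{\rm d}r\,{\rm d}z,\qquad v_3\approx1.441,\qquad v_4\approx4.145<\omega_4 ,
\end{equation}
where $|S^{n-2}|$ is the area of the unit sphere of $\R^{n-1}$.

\begin{figure}[h!]
\centering
\begin{tikzpicture}[scale=0.75]
\draw[->] (0,-4.6)--(0,2.8) node[above]{$z$};
\fill[gray!60] (2,0) arc(270:210:1) arc(30:-30:1) arc(150:90:1);
\draw[thick] (2,0) arc(270:90:1) -- (10,2) arc(90:-90:1) -- cycle;
\draw[thick] (2,0) arc(90:270:1) -- (10,-2) arc(90:-90:1) -- (0,-4);
\draw[thick] (1.134,0.5) arc(30:-30:1);
\draw[dashed] (4,0) arc(90:-90:1);
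\draw[dashed] (8,0) arc(90:270:1);
\draw[dotted] (6,-2.8)--(6,0.8);
\fill (0.268,0) circle(1.5pt) node[below right]{$c_0$};
\fill (2,1) circle(1.5pt) node[right]{$c_+$};
\fill (2,-1) circle(1.5pt) node[right]{$c_-$};
\fill (10,1) circle(1.5pt) node[left]{$b_+$};
\fill (10,-3) circle(1.5pt) node[left]{$b_-$};
\end{tikzpicture}
\caption{The profile at zero thickness. The solid lines are the walls and the shaded region is the junction $T$; both are rotated about the $z$-axis. The dashed arcs are rotated about the dotted line and form a tunnel, which replaces the two flat discs between them.}
\label{fig}
\end{figure}

The thin walls, the three-disc junction and the tunnels through pairs of parallel walls are all due to Lagunov \cite{Lagunov}. Computing the volume at zero thickness and restoring the curvature bound by a dilation is the procedure followed in \cite{Bolan}. What is added here is the placement of the junction and of its walls, the resulting counterexample in $\R^4$ and bound in $\R^3$, and the proof that this placement is optimal.

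\section{The construction of the thin-walled bodies}

\subsection{The geometry of hypersurfaces of revolution}

Let $n\ge3$. We write the points of $\R^n$ as $(x,z)\in\R^{n-1}\times\R$. For a subset $D$ of the half-plane $\{(r,z):r\ge0\}$ and for $q\in\R^{n-1}$, we set
\[
{\rm Rot}_q(D):=\{(x,z):(|x-q|,z)\in D\},\qquad\text{so that}\qquad |{\rm Rot}_q(D)|=|S^{n-2}|\int_Dr^{n-2}\,{\rm d}r\,{\rm d}z .
\]
If $\gamma=(r,z)$ is a curve in $\{r>0\}$ with $\gamma'=(\cos\theta,\sin\theta)$, then the principal curvatures of ${\rm Rot}_q(\gamma)$ are, up to a common sign,
\begin{equation}\label{curvatures}
\theta'\quad\text{(once)},\qquad\frac{\sin\theta}{r}\quad(n-2\text{ times}).
\end{equation}
Horizontal segments generate flat pieces. For circular arcs we use the following estimate, in which $e(\phi):=(\cos\phi,\sin\phi)$ and, as everywhere below, $0<\eps<1/4$.

\begin{lemma}\label{lem-arcs}
Consider an arc $\phi\mapsto c+s\,e(\phi)$ of radius $s\in\{1-\eps,1+\eps\}$, whose centre $c$ has first coordinate $r_c>0$. Assume that $r_c\ge2$, or that $\cos\phi\ge0$ along the arc. Then the hypersurface generated by the arc satisfies $|\kappa_i|\le1/(1-\eps)$ for all $i$.
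\end{lemma}

\begin{proof}
By \eqref{curvatures}, the moduli of the principal curvatures are $1/s$ and $|\cos\phi|/(r_c+s\cos\phi)$. Where $\cos\phi\ge0$, the second number is at most $1/s$. Where $\cos\phi<0$, we have $r_c\ge2$, and it is at most $1/(2-s)$. Both $s$ and $2-s$ are at least $1-\eps$.
\end{proof}

\subsection{The junction and the walls}

Fix an integer $k\ge1$, which will be the number of tunnels, and let $\ell:=6k+4$. We introduce the points
\begin{equation}\label{centres}
c_0:=(2-\sqrt3,0),\qquad c_\pm:=(2,\pm1),\qquad b_+:=(\ell,1),\qquad b_-:=(\ell,-3).
\end{equation}
The closed triangle $\Delta$ with vertices $c_0,c_+,c_-$ is equilateral with side $2$. Let $T_\eps$ be what remains of $\Delta$ after removing the three open discs of radius $1-\eps$ centred at its vertices. The \emph{junction} $T$ is defined in the same way with radius $1$.

The walls are assembled from the bands
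\[
W_j:=[2,\ell]\times[j-\eps,j+\eps]\quad(j=-2,0,2),\qquad W_{-4}:=[0,\ell]\times[-4-\eps,-4+\eps],
\]
and from annular sectors $R(c;\phi_1,\phi_2):=\{c+s\,e(\phi):|s-1|\le\eps,\ \phi_1\le\phi\le\phi_2\}$, namely
\[
P_+:=R\big(c_+;\tfrac\pi2,\tfrac{7\pi}6\big),\qquad P_-:=R\big(c_-;\tfrac{5\pi}6,\tfrac{3\pi}2\big),\qquad Q_\pm:=R\big(b_\pm;-\tfrac\pi2,\tfrac\pi2\big).
\]
Let $D_\eps$ be the union of $T_\eps$, the four bands and the four sectors, and let $K_\eps:={\rm Rot}_0(D_\eps)$.

\begin{lemma}\label{lem-K}
The set $K_\eps$ is a body with $|\kappa_i|\le1/(1-\eps)$ almost everywhere. Its boundary has two components, a sphere $\Sigma_\alpha$ and a copy $\Sigma_\beta$ of $S^1\times S^{n-2}$. Over the annulus $2\le|x|\le\ell$, the face $z=\eps$ belongs to $\Sigma_\beta$, while the faces $z=-\eps$ and $z=-2\pm\eps$ belong to $\Sigma_\alpha$.
\end{lemma}

\begin{proof}
The nine pieces of $D_\eps$ form the two chains
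\[
T_\eps,\ P_+,\ W_2,\ Q_+,\ W_0,\ T_\eps\qquad\text{and}\qquad T_\eps,\ P_-,\ W_{-2},\ Q_-,\ W_{-4}.
\]
Consecutive pieces share a segment of length $2\eps$, and their remaining boundary arcs meet this segment orthogonally from opposite sides. For $T_\eps$ these segments are the middle parts of the three sides of $\Delta$.

There are no other intersections. In $\{2<r<\ell\}$ there are only the four disjoint bands. In $\{r\ge\ell\}$ the sectors $Q_\pm$ are disjoint, because $|b_+-b_-|=4$. In $\{r\le2\}$ we have
\[
P_+\subset\{z>0\},\qquad P_-\subset\{-3<z<0\},\qquad\Delta\subset\{|z|\le1\},\qquad W_{-4}\subset\{z<-3\}.
\]
Moreover, $\Delta$ occupies the polar angles $[\frac{7\pi}6,\frac{3\pi}2]$ as seen from $c_+$ and $[\frac\pi2,\frac{5\pi}6]$ as seen from $c_-$. Hence $P_\pm$ meets $T_\eps$ only in the shared segment.

The boundary of $D_\eps$ in the half-plane therefore consists of disjoint simple $C^1$ curves. Following them along the chains, we find exactly two. The first is the closed curve $\beta$ of points at distance $1-\eps$ from the segment $[c_+,b_+]$. The second is an arc $\alpha$ which starts and ends on the axis and runs through the following pieces:
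\[
\begin{array}{rll}
1.&\text{segment } z=-4+\eps, & r:\ 0\to\ell,\\[2pt]
2.&\text{arc } b_-+(1-\eps)e(\phi), & \phi:\ -\pi/2\to\pi/2,\\[2pt]
3.&\text{segment } z=-2-\eps, & r:\ \ell\to2,\\[2pt]
4.&\text{arc } c_-+(1+\eps)e(\phi), & \phi:\ 3\pi/2\to5\pi/6,\\[2pt]
5.&\text{arc } c_0+(1-\eps)e(\phi), & \phi:\ -\pi/6\to\pi/6,\\[2pt]
6.&\text{arc } c_++(1+\eps)e(\phi), & \phi:\ 7\pi/6\to\pi/2,\\[2pt]
7.&\text{segment } z=2+\eps, & r:\ 2\to\ell,\\[2pt]
8.&\text{arc } b_++(1+\eps)e(\phi), & \phi:\ \pi/2\to-\pi/2,\\[2pt]
9.&\text{segment } z=-\eps, & r:\ \ell\to2,\\[2pt]
10.&\text{arc } c_-+(1-\eps)e(\phi), & \phi:\ \pi/2\to3\pi/2,\\[2pt]
11.&\text{segment } z=-2+\eps, & r:\ 2\to\ell,\\[2pt]
12.&\text{arc } b_-+(1+\eps)e(\phi), & \phi:\ \pi/2\to-\pi/2,\\[2pt]
13.&\text{segment } z=-4-\eps, & r:\ \ell\to0.
\end{array}
\]
Only the horizontal pieces 1 and 13 meet the axis. Thus $\Sigma_\alpha:={\rm Rot}_0(\alpha)$ and $\Sigma_\beta:={\rm Rot}_0(\beta)$ are embedded $C^{1,1}$ hypersurfaces of the stated types, and the assertion about the faces can be read from the list.

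Every circular arc other than piece 5 has a centre with $r_c\ge2$. On piece 5 we have $r_c=2-\sqrt3>0$ and $\cos\phi>0$. The curvature bound now follows from Lemma \ref{lem-arcs}.
\end{proof}

\subsection{The tunnels and the proposed bodies}

It remains to join $\Sigma_\alpha$ and $\Sigma_\beta$ at negligible cost in volume. For $j=1,\dots,k$, let $q_j:=(6j,0,\dots,0)\in\R^{n-1}$ and
\[
Z_j:=\{(x,z):|x-q_j|<3,\ -3<z<1\}.
\]
These cylinders are pairwise disjoint, and $3<|x|<\ell-1$ in each of them. Inside $Z_j$, the body $K_\eps$ therefore consists of the two slabs $|z|\le\eps$ and $|z+2|\le\eps$.

For each $j$, we delete from these two slabs the points with $|x-q_j|<2$, and we insert the set
\begin{equation}\label{tunnel}
{\rm Rot}_{q_j}\Big(R\big((2,-1);\tfrac\pi2,\tfrac{3\pi}2\big)\Big),
\end{equation}
which is compactly contained in $Z_j$. The result of these $k$ operations is denoted by $\Omega_\eps$.

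\begin{proposition}\label{prop-Omega}
The set $\Omega_\eps$ is a body with the following properties.
\begin{itemize}
\item[(i)] Its principal curvatures satisfy $|\kappa_i|\le1/(1-\eps)$ almost everywhere.
\item[(ii)] Its boundary is connected and homeomorphic to the connected sum of $2k$ copies of $S^1\times S^{n-2}$.
\item[(iii)] For fixed $n$ and $k$, we have $|\Omega_\eps|\to v_n$ as $\eps\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The set \eqref{tunnel} lies in $\{|x-q_j|\le2\}$. It meets $\{|x-q_j|=2\}$ exactly in the cut faces of the two slabs. Its two lateral faces are generated by half circles of radii $1\pm\eps$ about $(2,-1)$, which join the flat faces of the slabs tangentially. Hence $\partial\Omega_\eps$ is embedded and of class $C^{1,1}$. Lemma \ref{lem-arcs} applies to the new faces, and Lemma \ref{lem-K} to the old ones.

(ii) Each operation removes four disjoint discs from the boundary and attaches two tubes $S^{n-2}\times[0,1]$. The tube generated by the half circle of radius $1+\eps$ joins the face $z=\eps$ to the face $z=-2-\eps$. The other tube joins $z=-\eps$ to $z=-2+\eps$.

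By Lemma \ref{lem-K}, the first tube in $Z_1$ joins $\Sigma_\beta$ to $\Sigma_\alpha$. It produces their connected sum, which is $S^1\times S^{n-2}$. Each of the other $2k-1$ tubes is then a handle attached to a connected manifold. Since a closed embedded hypersurface is orientable, each such handle contributes one further summand $S^1\times S^{n-2}$.

(iii) The cylinders $Z_j$ do not meet ${\rm Rot}_0(T)$, so ${\rm Rot}_0(T)\subset\Omega_\eps$. The rest of $\Omega_\eps$ is covered by finitely many sets of revolution, generated by $T_\eps\setminus T$, by the bands and by the annular sectors. These plane sets are uniformly bounded and have area $O(\eps)$. Therefore $|\Omega_\eps|=v_n+O(\eps)$.
\end{proof}

\section{The existence results}

\subsection{A general smoothing theorem}

The bodies $\Omega_\eps$ are only of class $C^{1,1}$, and they exceed the curvature bound slightly. Both defects are removed by a standard mollification of the distance function, which we include for completeness.

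Let $K$ be a body with boundary $\Sigma$, outer unit normal $\nu$ and signed distance function $d$, negative inside $K$. A compact embedded $C^{1,1}$ hypersurface has positive reach. By \cite[Section 4]{Federer}, there is consequently $\tau_0>0$ such that
\[
E(p,t):=p+t\,\nu(p)
\]
is a bi-Lipschitz map of $\Sigma\times(-\tau_0,\tau_0)$ onto $\{|d|<\tau_0\}$. On this set $d$ is of class $C^{1,1}$, with
\begin{equation}\label{tube}
d(E(p,t))=t,\qquad\nabla d(E(p,t))=\nu(p).
\end{equation}

\begin{theorem}\label{thm-smoothing}
Let $K\subset\R^n$ be a body with connected boundary and with $|\kappa_i|\le\Lambda$ almost everywhere. Then, for every $\delta>0$, there exists an admissible body $\Omega$ such that $\partial\Omega$ is homeomorphic to $\partial K$ and
\[
|\Omega|<\Lambda^n|K|+\delta .
\]
\end{theorem}

\begin{proof}
Let $L=D\nu$ be the Weingarten map. Differentiating the second identity in \eqref{tube} gives, almost everywhere, $D^2d\,({\rm id}+tL)=L$ on $T_p\Sigma$ and $D^2d\,\nu=0$. The eigenvalues of $D^2d$ at $E(p,t)$ are thus $0$ and $\kappa_i/(1+t\kappa_i)$. If $3\eta<\tau_0$ and $4\eta\Lambda<1$, we obtain for the operator norm
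\begin{equation}\label{hessian}
\|D^2d\|\le\Lambda_\eta:=\frac{\Lambda}{1-3\eta\Lambda}\qquad\text{a.e. in }\{|d|\le3\eta\}.
\end{equation}

Let $d_\eta$ be the convolution of $d$ with a smooth probability density supported in the ball of radius $\eta$. Since $d$ is $1$-Lipschitz, $|d_\eta-d|\le\eta$ on $\R^n$. By \eqref{hessian},
\[
\|D^2d_\eta\|\le\Lambda_\eta,\qquad|\nabla d_\eta-\nabla d|\le\eta\Lambda_\eta<1\qquad\text{in }\{|d|\le2\eta\}.
\]
All zeros of $d_\eta$ lie in $\{|d|\le\eta\}$. For each $p\in\Sigma$, the function $t\mapsto d_\eta(E(p,t))$ has derivative at least $1-\eta\Lambda_\eta>0$ on $[-2\eta,2\eta]$, and it changes sign there. It has therefore exactly one zero, which depends continuously on $p$.

It follows that $K':=\{d_\eta\le0\}$ is a smooth body whose boundary is homeomorphic to $\Sigma$. Its principal curvatures are bounded in modulus by
\[
\frac{\|D^2d_\eta\|}{|\nabla d_\eta|}\le\frac{\Lambda_\eta}{1-\eta\Lambda_\eta}=\frac{\Lambda}{1-4\eta\Lambda}=:\Lambda'.
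\]
The dilated body $\Omega:=\Lambda'K'$ is admissible, and $|\Omega|\le(\Lambda')^n\,|\{d\le\eta\}|$. The right-hand side tends to $\Lambda^n|K|$ as $\eta\to0$.
\end{proof}

\subsection{The volume of the junction}

We compute the first moments of $T$ in an arbitrary position, since they are needed again in Section \ref{sec-opt}.

\begin{lemma}\label{lem-moments}
Let $T'$ be congruent to $T$, and let $\bar r$ be the first coordinate of its centre. Then
\begin{equation}\label{moments}
\int_{T'}{\rm d}r\,{\rm d}z=a,\qquad\int_{T'}r\,{\rm d}r\,{\rm d}z=a\,\bar r,\qquad\int_{T'}r^2\,{\rm d}r\,{\rm d}z=a\,\bar r^{\,2}+\frac J2,
\end{equation}
where
\[
a:=\sqrt3-\frac\pi2,\qquad J:=\frac{5\sqrt3}3-\frac{11\pi}{12}.
\]
\end{lemma}

\begin{proof}
The set $T'$ is an equilateral triangle of area $\sqrt3$ with three sectors of area $\pi/6$ removed. It is invariant under the rotation by $2\pi/3$ about its centre. Hence the centre is its centroid, and the matrix of its second moments about the centre is a multiple of the identity. This gives \eqref{moments}, with $J$ the polar moment of $T'$.

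The polar moment of the triangle is $\sqrt3/3$. Each sector has its apex at distance $2/\sqrt3$ from the centre, and its bisector points to the centre. Its polar moment about the centre is therefore
\[
\int_{-\pi/6}^{\pi/6}\int_0^1\Big(s^2-\frac4{\sqrt3}\,s\cos\phi+\frac43\Big)s\,{\rm d}s\,{\rm d}\phi=\frac\pi{12}-\frac4{3\sqrt3}+\frac{2\pi}9=\frac{11\pi}{36}-\frac{4\sqrt3}9 .
\]
Subtracting three times this number from $\sqrt3/3$ yields the stated value of $J$.
\end{proof}

By \eqref{centres}, the centre of $T$ itself has first coordinate
\[
r_*:=2-\frac1{\sqrt3}.
\]
Consequently,
\begin{align}
v_3&=2\pi\,a\,r_*=2\pi\Big(\sqrt3-\frac\pi2\Big)\Big(2-\frac1{\sqrt3}\Big),\label{v3}\\
v_4&=4\pi\Big(a\,r_*^2+\frac J2\Big)=4\pi\Big(\frac{31\sqrt3}6-4+\frac{2\sqrt3\,\pi}3-\frac{21\pi}8\Big).\label{v4}
\end{align}
The bounds $1.73205<\sqrt3<1.73206$ and $3.14159<\pi<3.14160$ give
\begin{equation}\label{numbers}
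0.1612<a<0.1613,\qquad1.4226<r_*<1.4227,\qquad J<0.007 .
\end{equation}
Hence $a\,r_*<0.2295$ and $a\,r_*^2+J/2<0.33$, so that
\begin{equation}\label{bounds}
v_3<1.443,\qquad v_4<4.147 .
\end{equation}

\subsection{The existence results for the proposed bodies}

\begin{theorem}\label{thm-general}
Let $n\ge3$, $k\ge1$ and $\delta>0$. There exists an admissible body $\Omega\subset\R^n$ with $|\Omega|<v_n+\delta$ whose boundary is homeomorphic to the connected sum of $2k$ copies of $S^1\times S^{n-2}$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop-Omega}(iii), we may choose $\eps$ such that $(1-\eps)^{-n}|\Omega_\eps|<v_n+\delta/2$. By parts (i) and (ii) of the same proposition, Theorem \ref{thm-smoothing} applies to $K=\Omega_\eps$ with $\Lambda=1/(1-\eps)$. We use it with $\delta/2$ in place of $\delta$.
\end{proof}

\begin{theorem}\label{thm-four}
There exists a smooth, closed, connected, embedded hypersurface in $\R^4$ whose principal curvatures lie in $[-1,1]$ and which encloses a volume smaller than $4.15$. In particular, inequality \eqref{question} is false for $n=4$.
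\end{theorem}

\begin{proof}
This follows from Theorem \ref{thm-general} and \eqref{bounds}, since $\omega_4=\pi^2/2>4.93$.
\end{proof}

\begin{remark}
\begin{itemize}
\item[]
\item[(i)] Since $4.15<(0.96)^4\,\omega_4$, a dilation gives a body in $\R^4$ with connected boundary, with the volume of the unit ball, and with all principal curvatures smaller than $0.96$ in modulus.
\item[(ii)] The limiting volume $v_n$ does not depend on $k$. The inequality therefore fails in $\R^4$ for infinitely many topological types of the boundary.
\end{itemize}
\end{remark}

\section{The case of surfaces in three-dimensional space}

For $n=3$ the boundary in Theorem \ref{thm-general} is an orientable surface of genus $2k$. Here \eqref{question} was already known to fail, and the point is the size of the volume.

\begin{theorem}\label{thm-three}
For every even $g\ge2$ there exists a smooth closed embedded surface of genus $g$ in $\R^3$, with principal curvatures in $[-1,1]$, which encloses a volume smaller than $1.45$.
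\end{theorem}

\begin{proof}
We apply Theorem \ref{thm-general} with $n=3$ and $k=g/2$, and use \eqref{bounds}.
\end{proof}

This volume is less than $35\%$ of $\omega_3$. It should be compared with the value of about $3.3$ in \cite{Qiu1}. The spheres of \cite{Bolan} enclose about $3.70$, but they satisfy a topological constraint which our surfaces do not.

\section{Optimality and comparison with other junctions}\label{sec-opt}

We now ask whether the junction could be moved closer to the axis or turned into a better position. Let $T'\subset\{r>0\}$ be the gap between three mutually tangent unit discs. By a \emph{wall} of $T'$ we mean a unit-speed $C^{1,1}$ curve in $\{r>0\}$ which leaves $T'$ at a cusp, along the common tangent of the two discs, and which generates a hypersurface with principal curvatures in $[-1,1]$.

We call $T'$ \emph{open} if each of its three cusps has a wall containing a point with $r\ge2$. The reason for this definition is that a tunnel \eqref{tunnel} is inserted in place of flat discs of radius $2$, so a wall can carry a tunnel only if it reaches $\{r\ge2\}$. The junction $T$ is open.

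\begin{lemma}\label{lem-wall}
Let $\gamma=(r,z)$ be a wall, with $\gamma'=(\cos\theta,\sin\theta)$. If $r'(0)<0$ and $r(0)+|\sin\theta(0)|<2$, then $r'<0$ along the whole wall. In particular, the wall stays in $\{r<2\}$.
\end{lemma}

\begin{proof}
By \eqref{curvatures}, we have $|\theta'|\le1$ and $|\sin\theta|\le r$. Suppose that $r'=\cos\theta$ has a first zero $s_0$. Almost everywhere on $[0,s_0]$,
\[
(r\pm\sin\theta)'=(1\pm\theta')\cos\theta\le0 .
\]
Hence $r+|\sin\theta|<2$ at $s_0$. At this point, however, $r\ge|\sin\theta|=1$, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop-opt}
Let $T'$ be an open junction whose centre has first coordinate $\bar r$. Then $\bar r\ge r_*$, with equality only if $T'$ is a vertical translate of $T$. Moreover,
\[
|{\rm Rot}_0(T')|\ge v_n\quad\text{for }n=3,4,\qquad\qquad|{\rm Rot}_0(T')|>\omega_n\quad\text{for all }n\ge5 .
\]
\end{proposition}

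\begin{proof}
Let $p_1,p_2,p_3$ be the centres of the three discs, labelled so that their first coordinates satisfy $r_1\le r_2\le r_3$. A wall at the cusp $(p_1+p_2)/2$ starts in the direction of $(p_1+p_2)/2-p_3$, so that $r'(0)<0$. Its unit normal there is $\pm(p_2-p_1)/2$. Thus
\[
r(0)+|\sin\theta(0)|=\frac{r_1+r_2}2+\frac{r_2-r_1}2=r_2,
\]
and Lemma \ref{lem-wall} forces $r_2\ge2$.

The points $p_i$ form an equilateral triangle of circumradius $2/\sqrt3$. The numbers $u_i:=r_i-\bar r$ therefore satisfy $\sum u_i=0$ and $\sum u_i^2=2$. If $u_2>0$, then $u_3\ge u_2$ and $u_1\le-2u_2$, whence $6u_2^2\le2$. In every case $u_2\le1/\sqrt3$, and so
\[
\bar r=r_2-u_2\ge2-\frac1{\sqrt3}=r_* .
\]
Equality requires $r_2=r_3=2$, which is the position \eqref{centres} up to a vertical translation.

For $n=3,4$, the volume bound follows from \eqref{moments}. For $n\ge5$, Jensen's inequality and \eqref{numbers} give
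\[
\frac{|{\rm Rot}_0(T')|}{|S^{n-2}|}\ge a\,\bar r^{\,n-2}\ge a\,r_*^3>0.46 .
\]
The unit ball is generated by the half disc $B_+=\{r\ge0,\ r^2+z^2\le1\}$, and therefore
\[
\frac{\omega_n}{|S^{n-2}|}=\int_{B_+}r^{n-2}\,{\rm d}r\,{\rm d}z\le\int_{B_+}r^3\,{\rm d}r\,{\rm d}z=\frac4{15}<0.46 .\qedhere
\]
\end{proof}

\section{Conclusions and final remarks}

We have proved that the unit ball does not have the least volume among bodies in $\R^4$ bounded by a connected hypersurface with principal curvatures in $[-1,1]$. In $\R^3$, the same construction brings the upper bound for the least volume down to $v_3\approx1.441$. In both dimensions the gain comes from the position of a single junction of three thin walls, and this position cannot be improved among open junctions.

Three questions are not decided here. First, our hypersurfaces have handles, so Theorem \ref{thm-four} does not answer the question of Burago and Petrunin for three-spheres in $\R^4$. Second, Proposition \ref{prop-opt} concerns only rotationally symmetric junctions formed by three tangent unit discs. It shows that constructions of this type stop at dimension four, but it does not prove \eqref{question} for $n\ge5$. Third, for the same reason, we do not claim that $v_3$ and $v_4$ are the infima of the volume over all admissible bodies.

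\end{document}
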